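\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{TheoIntro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Gsp}{\mathcal{G}}
\newcommand{\Ksp}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mbH}{\mathbf{H}}
\newcommand{\mbU}{\mathbf{U}}
\newcommand{\mbGL}{\mathbf{GL}}
\newcommand{\sext}{\varsigma_{\mathrm{ext}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{A short proof of the quantized law of inertia for the reflection equation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

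\begin{document}

\begin{abstract}
De Commer and Moore have quantized Sylvester's law of inertia: for $0<q<1$, the factor representations of the reflection equation algebra are classified, up to the adjoint action of quantum $GL(N,\C)$, by a signature together with a parameter in $\R/\Z$. We give a short proof of this theorem, and with it of their description of the central characters and of the type $I$ property. The proof tracks the roots of the quantum characteristic polynomial under the substitution $Z\mapsto \hat{R}Z\hat{R}$, and uses the positivity of the quantum trace. It needs no highest weight modules, Gelfand--Tsetlin bases or Gauss decomposition.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

Two self-adjoint matrices $z,z'$ are related by $z'=x^*zx$, with $x$ invertible, exactly when they have equally many positive, negative and zero eigenvalues. This is Sylvester's law of inertia. To construct $x$, one moves each eigenvalue of $z$ along its half-line until the two spectra agree, and then applies the spectral theorem. Our aim is to show that the quantum law of inertia of De Commer and Moore \cite{DCM24} can be proven by the same plan.

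Fix $0<q<1$, and put $\nu=q^{-1}-q$ and $V=\C^N$. The operator
\[
\hat{R}=\sum_{i,j}q^{-\delta_{ij}}e_{ji}\otimes e_{ij}+\nu\sum_{i<j}e_{jj}\otimes e_{ii}
\]
on $V\otimes V$ is self-adjoint, and satisfies the braid relation and the Hecke relation $\hat{R}-\hat{R}^{-1}=\nu$. For an operator $M$ on $V\otimes\Hsp$, with $\Hsp$ a Hilbert space, we abbreviate the leg notation on $V\otimes V\otimes \Hsp$ to
\[
M_1=M_{13},\qquad M_2=M_{23},\qquad R=\hat{R}_{12}.
\]

\begin{Def*}
The \emph{reflection equation algebra} $\mcO_q(H(N))$ is the unital $*$-algebra generated by the entries of an $N\times N$-matrix $Z$, subject to
\begin{equation}\label{EqRE}
Z^*=Z,\qquad RZ_2RZ_2=Z_2RZ_2R.
\end{equation}
We write $\mbH_q(N)$ for the category of its representations by bounded operators on Hilbert spaces, and view these as pairs $\pi=(\Hsp,Z)$ with $Z\in B(V\otimes\Hsp)$ a solution of \eqref{EqRE}.
\end{Def*}

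The three theorems below are due to De Commer and Moore \cite[Theorems 1--3]{DCM24}; only the proofs are new. The third is the main result, and the second is needed to state it.

\begin{TheoIntro}\label{TheoA}
Every representation of $\mcO_q(H(N))$ generates a von Neumann algebra of type $I$.
\end{TheoIntro}

It is also noted in \cite{DCM24} that, by earlier results, the representations separate the elements of $\mcO_q(H(N))$. We neither use nor revisit this.

The matrix $Z$ obeys a Cayley--Hamilton identity with central self-adjoint coefficients $\sigma_0=1,\sigma_1,\ldots,\sigma_N$, recalled in Theorem \ref{TheoCenter}. These act by scalars in a factor representation $\pi$, which therefore has a \emph{characteristic polynomial} $P_\pi(x)=\sum_k(-1)^k\pi(\sigma_k)x^{N-k}$. Let us call a monic polynomial of degree $N$ \emph{admissible} if its non-zero roots are real and simple, and the ratio of any two non-zero roots of equal sign lies in $q^{2\Z}$.

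\begin{TheoIntro}\label{TheoB}
The characteristic polynomials of the factor representations of $\mcO_q(H(N))$ are exactly the admissible polynomials.
\end{TheoIntro}

Suppose that an admissible $P$ has $N_+$ roots in $q^{2\alpha+2\Z}$, $N_-$ roots in $-q^{2\beta+2\Z}$ and $N_0$ roots equal to zero. Its \emph{extended signature} is
\[
\sext(P)=([\beta-\alpha],N_+,N_-,N_0),
\]
where the first entry lies in $\R/\Z$ and is taken to be $0$ when $N_+N_-=0$. We put $\sext(\pi)=\sext(P_\pi)$, and write $\mathrm{Sign}^{\mathrm{ext}}$ for the set of extended signatures of admissible polynomials.

The role of the invertible matrices is played by the category $\mbGL_q(N,\C)$ of pairs $\lambda=(\Gsp,X)$, where $\Gsp$ is a Hilbert space and $X\in B(V\otimes\Gsp)$ is invertible with
\begin{equation}\label{EqGL}
RX_1X_2=X_1X_2R,\qquad X_2RX_2^*=X_1^*RX_1.
\end{equation}
It has a tensor product, and acts from the right on $\mbH_q(N)$:
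\[
(\Gsp,X)*(\Gsp',X')=(\Gsp\otimes\Gsp',X_{12}X'_{13}),\qquad
(\Hsp,Z)*(\Gsp,X)=(\Hsp\otimes\Gsp,X_{13}^*Z_{12}X_{13}).
\]
We write $\pi'\preccurlyeq\pi$ for weak containment, meaning that $\|\pi'(f)\|\leq\|\pi(f)\|$ for all $f\in\mcO_q(H(N))$.

\begin{Def*}
Factor representations $\pi,\pi'$ are \emph{in the same $\mbGL_q(N,\C)$-orbit} if $\pi'\preccurlyeq\pi*\lambda$ and $\pi\preccurlyeq\pi'*\lambda'$ for some $\lambda,\lambda'\in\mbGL_q(N,\C)$. The set of orbits is denoted $\mbH_q(N)/\mbGL_q(N,\C)$.
\end{Def*}

\begin{TheoIntro}[Quantized law of inertia]\label{TheoC}
The extended signature induces a bijection
\[
\mbH_q(N)/\mbGL_q(N,\C)\longrightarrow\mathrm{Sign}^{\mathrm{ext}}.
\]
\end{TheoIntro}

The proof in \cite{DCM24}, the only one known to us, passes through the \emph{big cell representations}. These are realized as highest weight modules of deformed quantized enveloping algebras, and their unitarity is decided by computing the norms of a Gelfand--Tsetlin basis. General representations are reduced to big cell ones by an induction with von Neumann algebraic coactions, based on the classification for $N=2$. The action of $\mbGL_q(N,\C)$ is then analyzed by means of a Gauss decomposition.

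We replace these steps by a single observation. If $Z$ solves \eqref{EqRE}, then so does $RZ_2R$, and the eigenspace of $Z$ at an eigenvalue $\mu$ is a subrepresentation of this new solution. On it, the root $\mu$ of the characteristic polynomial has moved to $q^{-2}\mu$, while the other roots are unchanged. We use these moves three times.
\begin{itemize}
\item Moving the roots of $Z$ as close together as possible shows, by positivity of the quantum trace, that the characteristic polynomial is admissible.
\item Moves and a rescaling connect any two admissible polynomials with the same extended signature.
\item Moving the roots of $X^*X$ reduces an arbitrary $X\in\mbGL_q(N,\C)$ to a multiple of a unitary. This shows that the extended signature is an invariant.
\end{itemize}
What we take from the literature is the standard description of the center of $\mcO_q(H(N))$ and the coamenability of quantum $U(N)$, and, for Theorem \ref{TheoA} only, the type $I$ property of the latter. These are prerequisites of \cite{DCM24} as well, and are stated in Section \ref{SecKnown}. No result of \cite{DCM24} is used. On the other hand, we do not recover the classification of big cell representations, which is of independent interest; for the finer representation theory, see \cite{DCM25,Moo25}.

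Several ingredients have a history. The operators $Z_2$ and $RZ_2R$ are Jucys--Murphy elements of an affine Hecke algebra, see e.g.\ \cite{KM05}, and studying their spectra one step at a time is the method of Okounkov and Vershik \cite{OV96}. The computation in Proposition \ref{PropBranch} is the one made for Hecke algebras by Isaev and Ogievetsky \cite[Appendix]{IO09}, who also read off quantum traces of spectral projections as residues. It appears as a bubble slide relation in \cite{BSW20}. Expressions for quantum traces through the roots of the characteristic polynomial can be found in \cite{DM02}. The interlacing of zeros and poles that we exploit is familiar from Kerov's transition measures \cite{Ker93}, and the idea that positivity of a Markov trace forces discreteness goes back to Jones and Wenzl \cite{Jon83,Wen88}. The scalar solutions in Lemma \ref{LemChar} are on Mudrov's list \cite{Mud02}. Finally, Proposition \ref{PropSpectral} and the deduction of Theorem \ref{TheoA} follow the arguments of \cite{DCM24}.

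The paper is organized as follows. Section \ref{SecPrelim} collects the identities and known results that we need. In Section \ref{SecSpec} we encode the characteristic polynomial in a rational function, and treat characters and unitary orbits. Section \ref{SecMoves} introduces the moves, and Section \ref{SecInertia} proves the main theorems.

As for notation, $\Sigma$ is the flip on $V\otimes V$, and $C^*(\pi)$ is the norm closure of the image of $\pi$. The \emph{entries} of $M\in B(V\otimes\Hsp)$ are the operators $M_{ij}\in B(\Hsp)$ with $M=\sum e_{ij}\otimes M_{ij}$.

\section{The categories $\mbH_q(N)$, $\mbGL_q(N,\C)$ and $\mbU_q(N)$}\label{SecPrelim}

\subsection{The quantum trace}

Put $d_i=q^{2N+1-2i}$, and define
\[
\tr:B(V\otimes\Hsp)\to B(\Hsp),\qquad \tr(M)=\sum_i d_iM_{ii}.
\]
This is a faithful positive $B(\Hsp)$-bimodule map. On $V\otimes V\otimes\Hsp$ it is always applied to the first leg.

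\begin{Lem}
For $0\leq k\leq N$ and $M\in B(V\otimes \Hsp)$, we have
\begin{equation}\label{EqTr}
\nu\sum_{i>k}d_i=1-q^{2(N-k)},\qquad \tr(R)=1,\qquad \tr(RM_2R^{-1})=1\otimes\tr(M).
\end{equation}
\end{Lem}
\begin{proof}
These identities are standard. The first is a geometric sum, and it gives $q^{-1}d_k+\nu\sum_{j>k}d_j=1$ for $k\geq1$, which is the second. For the third we may take $M=e_{kl}$. The left hand side is then $\delta_{kl}d_k(1-e_{kk})+c_{kl}e_{kl}$, where
\[
c_{kl}=\sum_jd_j(q^{-1}\delta_{jk}+\nu\delta_{k<j})(q\delta_{jl}-\nu\delta_{j<l}).
\]
Clearly $c_{kk}=d_k$, and $c_{kl}=0$ for $k>l$. For $k<l$ we get $c_{kl}=-\nu(q^{-1}d_k+\nu\sum_{k<j<l}d_j-qd_l)$, which vanishes because $\nu d_j=qd_{j+1}-qd_j$ and $q^{-1}d_k=qd_{k+1}$.
\end{proof}

\subsection{The vector representation}

For $c>0$, the scalar matrix $c^{1/2}$ is an object of $\mbGL_q(N,\C)$, and acts by $Z\mapsto cZ$. Our other basic object is
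\[
\theta=(V,L),\qquad L=\Sigma\hat{R}.
\]
Both relations \eqref{EqGL} for $L$ come from the braid relation. For the first, use
\[
L_{13}L_{23}=\Sigma_{13}\Sigma_{23}\hat{R}_{12}\hat{R}_{23},\qquad \hat{R}_{12}\Sigma_{13}\Sigma_{23}=\Sigma_{13}\Sigma_{23}\hat{R}_{23}.
\]
In the second, both sides equal $\hat{R}_{13}\hat{R}_{32}\hat{R}_{13}$. Placing the Hilbert space $V$ of $\theta$ on the left, we have
\begin{equation}\label{EqTheta}
(\Hsp,Z)*\theta\cong(V\otimes\Hsp,RZ_2R),\qquad (\Gsp,X)*\theta\cong(V\otimes\Gsp,\Sigma_{12}X_2R).
\end{equation}

\subsection{The center and the quantum unitary group}\label{SecKnown}

Let $\mcO_q(U(N))$ be the universal unital $*$-algebra generated by the entries of a unitary matrix $U$ with $RU_1U_2=U_1U_2R$. The quantum determinant of $U$ is automatically unitary, so this is the usual Hopf $*$-algebra. Its representations form the category $\mbU_q(N)$ of those $(\Gsp,X)\in\mbGL_q(N,\C)$ with $X$ unitary. It coacts on $\mcO_q(H(N))$ by
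\[
\mathrm{Ad}(Z)=U_{13}^*Z_{12}U_{13}.
\]

\begin{Theorem}[\cite{PS95,GPS97,JW20}]\label{TheoCenter}
Put $p_j=\tr(Z^j)$, and define $\sigma_0=1,\sigma_1,\ldots,\sigma_N$ by the Newton relations
\begin{equation}\label{EqNewton}
(1-q^{2k})\sigma_k=\nu\sum_{j=1}^k(-1)^{j-1}\sigma_{k-j}p_j.
\end{equation}
\begin{enumerate}
\item The $\sigma_k$ are central and self-adjoint, and $\sum_{k=0}^N(-1)^k\sigma_kZ^{N-k}=0$.
\item An element $f\in\mcO_q(H(N))$ satisfies $\mathrm{Ad}(f)=f\otimes1$ if and only if it is a polynomial in the $\sigma_k$.
\end{enumerate}
\end{Theorem}

For (2), combine \cite[Theorem 1.3]{JW20} with the equality of center and coinvariants \cite[Lemma 3.30]{DCF19}. Note that $q$ in \cite{GPS97,JW20} is our $q^{-1}$. The $\sigma_k$ of \cite{DCM24} are rescaled versions of the generators of \cite{JW20}, which are shown there to be proportional to those defined by the Newton relations. The normalization agrees with ours: in both cases, the characteristic polynomial of $Z=1$ has roots $1,q^2,\ldots,q^{2N-2}$.

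\begin{Theorem}\label{TheoUN}
Let $C_q(U(N))$ be the universal C$^*$-envelope of $\mcO_q(U(N))$.
\begin{enumerate}
\item The Haar state $h$ is faithful on $C_q(U(N))$ \textup{(}coamenability; see \cite{Ban99} or \cite[Section 2.7]{NT13}\textup{)}.
\item The C$^*$-algebra $C_q(U(N))$ is of type $I$ \cite{Koe91}.
\end{enumerate}
\end{Theorem}

We fix $\lambda_0\in\mbU_q(N)$ which is faithful on $C_q(U(N))$.

\section{The characteristic polynomial}\label{SecSpec}

\subsection{A generating function}

Let $(\Hsp,Z)\in\mbH_q(N)$, and write $\sigma_k(Z)\in B(\Hsp)$ for the image of $\sigma_k$. For a real monic polynomial $P(x)=\sum_k(-1)^ks_kx^{N-k}$, consider the subrepresentation
\[
\Hsp_Z^P=\{\xi\in\Hsp\mid\sigma_k(Z)\xi=s_k\xi\textrm{ for all }k\}.
\]
We say that $Z$ \emph{has characteristic polynomial $P$} if $\Hsp=\Hsp_Z^P\neq0$. For real $c\neq0$, the characteristic polynomial of $cZ$ is then obtained by multiplying all roots by $c$.

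With $x$ a large real number and $\mu_1,\ldots,\mu_N$ the roots of $P$, put
\begin{align}
G_Z(x)&=1+\nu\tr\big(Z(x-Z)^{-1}\big)=q^{2N}+\nu x\tr\big((x-Z)^{-1}\big),\label{EqGZ}\\
G_P(x)&=\frac{q^{2N}P(q^{-2}x)}{P(x)}=\prod_{i=1}^N\frac{x-q^2\mu_i}{x-\mu_i}.\label{EqGP}
\end{align}

\begin{Lem}\label{LemG}
A vector $\xi$ lies in $\Hsp_Z^P$ if and only if $G_Z(x)\xi=G_P(x)\xi$ for all large $x$.
\end{Lem}
\begin{proof}
We have $G_Z(x)=1+\nu\sum_{j\geq1}p_jx^{-j}$. If we put $\sigma_k=0$ for $k>N$, then \eqref{EqNewton} holds for all $k\geq1$: for $k>N$, multiply the Cayley--Hamilton identity by $Z^{k-N}$ and apply $\tr$. Now write $G_P(x)=1+\nu\sum_{j\geq 1} t_jx^{-j}$. Comparing coefficients in $P(x)G_P(x)=q^{2N}P(q^{-2}x)$, we see that the $s_k$ and $t_j$ satisfy the same relations. These relations determine either sequence recursively from the other.
\end{proof}

Let $m_P(z)$ be the multiplicity of $z$ as a root of $P$. By \eqref{EqGP}, a number $z\neq0$ is a pole of $G_P$ if and only if $m_P(z)>m_P(q^{-2}z)$, and the difference is then the order of the pole. Zero is never a pole.

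\begin{Lem}\label{LemPoles}
Suppose that $Z$ has characteristic polynomial $P$. Then $Z$ has finite spectrum, consisting of roots of $P$. For each eigenvalue $\mu\neq0$, with spectral projection $E_\mu$, the operator $w_\mu=\nu\tr(E_\mu)$ is a strictly positive scalar, and
\begin{equation}\label{EqPartial}
G_P(x)=1+\sum_{\mu\neq0}\frac{\mu w_\mu}{x-\mu}.
\end{equation}
In particular, the poles of $G_P$ are simple, and they are exactly the non-zero eigenvalues of $Z$. Between any two positive poles there is a zero of $G_P$.
\end{Lem}
\begin{proof}
As $Z$ is self-adjoint and $P(Z)=0$, it is a finite sum $\sum\mu E_\mu$. Inserting this into \eqref{EqGZ} gives \eqref{EqPartial} by Lemma \ref{LemG}. Uniqueness of partial fractions shows that the $w_\mu$ are scalars, and they are strictly positive because $\tr$ is positive and faithful. Between consecutive positive poles, $G_P$ therefore runs from $+\infty$ to $-\infty$.
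\end{proof}

\subsection{Characters}

\begin{Lem}\label{LemChar}
Every element of $\mathrm{Sign}^{\mathrm{ext}}$ is the extended signature of an admissible polynomial which is the characteristic polynomial of a one-dimensional representation.
\end{Lem}
\begin{proof}
Let $a,b>0$ and $k+m+n=N$, with $k\geq 0$ and $m\geq n\geq0$. Up to the symmetry $Z\mapsto-Z$, it is enough to realize the polynomial $P$ with roots
\[
a,q^2a,\ldots,q^{2m-2}a,\qquad -b,-q^2b,\ldots,-q^{2n-2}b,\qquad 0\ \ (k\textrm{ times}).
\]
Call $i$ \emph{low} if $k<i\leq k+n$, and then put $i'=N+k+1-i$ and $\kappa_i=\sqrt{ab}$. Call $i$ \emph{middle} if $k+n<i\leq N-n$, and then put $i'=i$ and $\kappa_i=a$. Define a real symmetric matrix $K$ by
\[
Ke_i=0\ \ (i\leq k),\qquad Ke_i=\kappa_ie_{i'}\ \ (i\textrm{ low or middle}),\qquad Ke_{i'}=\sqrt{ab}\,e_i+(a-b)e_{i'}\ \ (i\textrm{ low}).
\]
Its kernel is spanned by $e_1,\ldots,e_k$, and $(K-a)(K+b)=0$ on the span $V'$ of the remaining basis vectors.

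This matrix solves \eqref{EqRE} by \cite[Theorem 2.2]{Mud02}; here is a direct check that $D=RK_2RK_2-K_2RK_2R$ vanishes. Recall that $R(e_i\otimes e_j)=q^{-\delta_{ij}}e_j\otimes e_i$ for $i\leq j$. On the invariant subspace $(V'\otimes V')^\perp$ this gives $K_2RK_2=0$. On $V'\otimes V'$, the quadratic relations for $R$ and $K$ give $DR=(\nu-R)D$ and $DK_2=(a-b-K_2)D$. So it suffices to test $D$ on the vectors $e_i\otimes e_j$ with $k<i\leq j\leq N-n$, which generate $V'\otimes V'$ under $R$ and $K_2$. If $i$ is middle, then so is $j$, and $K_2$ acts as the scalar $a$ throughout. If $i$ is low, both terms of $D$ give $q^{-\delta_{ij}}\kappa_i\kappa_j\,e_{i'}\otimes e_{j'}$.

Now $(x-a)(x+b)G_K(x)$ is a monic quadratic polynomial. It is determined by the values
\[
G_K(0)=1-\nu\sum_{i>k}d_i=q^{2m+2n},\qquad \nu\tr(K)=a(1-q^{2m})-b(1-q^{2n}),
\]
and equals $(x-q^{2m}a)(x+q^{2n}b)$. Hence $G_K=G_P$, and Lemma \ref{LemG} applies.
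\end{proof}

\subsection{Orbits under $\mbU_q(N)$}

The following is the quantum spectral theorem of \cite{DCM24}. We include its short proof.

\begin{Prop}\label{PropSpectral}
If $\pi$ and $\pi'$ have the same characteristic polynomial $P$, then $\pi'\preccurlyeq\pi*\lambda_0$.
\end{Prop}
\begin{proof}
For $f\in\mcO_q(H(N))$, the element $(\id\otimes h)\mathrm{Ad}(f)$ is coinvariant, hence a polynomial in the $\sigma_k$. Its image under $\pi$ is thus a scalar $\varphi_P(f)$ which depends only on $P$. By Theorem \ref{TheoUN}(1), the slice map $\id\otimes h$ is faithful on the minimal tensor product $C^*(\pi)\otimes C_q(U(N))$. So $\varphi_P$ defines a faithful state on $C^*(\pi*\lambda_0)$, and $\|(\pi*\lambda_0)(f)\|$ is the norm of $f$ in the GNS-representation of $\varphi_P$. The same holds for $\pi'$. Applying the counit of $C_q(U(N))$, we conclude that
\[
\|\pi'(f)\|\leq\|(\pi'*\lambda_0)(f)\|=\|(\pi*\lambda_0)(f)\|.\qedhere
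\]
\end{proof}

\section{Moving the roots}\label{SecMoves}

\subsection{The branching rule}

\begin{Def}
For a root $\mu$ of $P$, let $P^\mu$ be the polynomial obtained by replacing one copy of $\mu$ by $q^{-2}\mu$; in particular $P^0=P$. If $\mu$ is a pole of $G_P$, we call the passage from $P$ to $P^\mu$ a \emph{move}.
\end{Def}

For admissible $P$, a non-zero root $\mu$ can be moved exactly when $q^{-2}\mu$ is not a root. In that case $P^\mu$ is again admissible, with the same extended signature.

\begin{Prop}\label{PropBranch}
Suppose that $(\Hsp,Z)$ has characteristic polynomial $P$, and put $Z'=RZ_2R$. For each eigenvalue $\mu$ of $Z$, the eigenspace $E_\mu(V\otimes\Hsp)$ is a subrepresentation of $(V\otimes\Hsp,Z')$ with characteristic polynomial $P^\mu$.
\end{Prop}
\begin{proof}
The reflection equation says that $Z_2$ commutes with $Z'$, so the eigenspaces of $Z$ are subrepresentations. Put $A=(x-Z)^{-1}$ and $A'=(x-Z')^{-1}$. From $Z'R^{-1}=RZ_2$ and $R=R^{-1}+\nu$ we get $(x-Z')R=R(x-Z_2)-\nu Z'$. Multiplying by $A'$ on the left and by $A_2$ on the right gives the first of the identities
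\[
A'R=RA_2+\nu A_2A'Z',\qquad A'=RA_2R^{-1}+\nu A_2A'RZ_2,
\]
and the second follows on multiplying by $R^{-1}$ on the right. Apply $\tr$ to both, using \eqref{EqTr} and \eqref{EqGZ}:
\[
\tr(A'R)=A\,G_{Z'}(x),\qquad \tr(A')=1\otimes\tr(A)+\nu A^2G_{Z'}(x)Z.
\]
By the second expression in \eqref{EqGZ}, this means that $G_{Z'}(x)=G_P(x)+\nu^2xA^2G_{Z'}(x)Z$. Since $(x-\mu)^2-\nu^2x\mu=(x-q^2\mu)(x-q^{-2}\mu)$, we find on the range of $E_\mu$ that
\[
G_{Z'}(x)=G_P(x)\,\frac{(x-\mu)^2}{(x-q^2\mu)(x-q^{-2}\mu)}=G_{P^\mu}(x).
\]
Now use Lemma \ref{LemG}.
\end{proof}

Together with Lemma \ref{LemPoles}, this shows that if $\pi$ has characteristic polynomial $P$, then every move of $P$ is realized by a subrepresentation of $\pi*\theta$.

\subsection{Constraints on the roots}

\begin{Prop}\label{PropAdm}
If $Z$ has characteristic polynomial $P$, then $P$ is admissible.
\end{Prop}
\begin{proof}
If there were non-real roots, one of largest modulus among them would be a pole of $G_P$, hence an eigenvalue of $Z$. So all roots are real. By the symmetry $Z\mapsto-Z$, it remains to show that, if there is a largest positive root $a$, then all positive roots are simple and lie in $q^{2\Z}a$.

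As long as $G_P$ has a pole $\mu$ in $(0,q^2a]$, replace $P$ by $P^\mu$. The result is again the characteristic polynomial of a representation, with largest root $a$. The process stops, since each step multiplies a positive root by $q^{-2}$. The pole $\mu$ is simple, so $m_P(\mu)=m_P(q^{-2}\mu)+1$, and the move merely interchanges the multiplicities of $\mu$ and $q^{-2}\mu$. It is therefore enough to prove our claim for the final polynomial.

For this polynomial, all positive poles of $G_P$ lie in $(q^2a,a]$. By \eqref{EqGP} this interval contains no zero of $G_P$. So Lemma \ref{LemPoles} shows that $a$ is the only positive pole, and hence
\[
m_P(z)\leq m_P(q^{-2}z)+\delta_{z,a},\qquad z>0.
\]
Iterating, we get $m_P(z)\leq1$ for $z\in q^{2\Z}a$, and $m_P(z)=0$ for all other $z>0$.
\end{proof}

\subsection{Connecting two polynomials}

\begin{Lem}\label{LemConnect}
Let $P$ and $Q$ be admissible, with $\sext(P)=\sext(Q)$. Then for some $c>0$, finitely many moves take $P$ to the polynomial whose roots are $c$ times those of $Q$.
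\end{Lem}
\begin{proof}
List the positive roots of $P$ and $Q$ as $a_1>a_2>\cdots$ and $a_1'>a_2'>\cdots$, and the negative ones as $-b_1<-b_2<\cdots$ and $-b_1'<-b_2'<\cdots$. The hypothesis provides $c>0$ such that all $ca_i'/a_i$ and $cb_j'/b_j$ lie in $q^{2\Z}$. After multiplying $c$ by a power of $q^{-2}$, all these ratios are at least $1$. Move $a_1$ step by step to $ca_1'$, then $a_2$ to $ca_2'$, and so on. No step is blocked, since the roots above the one travelling to $ca_i'$ already exceed $ca_i'$. Treat the negative roots in the same way.
\end{proof}

\begin{Cor}\label{CorReach}
Suppose that $\pi$ has characteristic polynomial $P$, and let $Q$ be admissible with $\sext(Q)=\sext(P)$. Then there is a finite-dimensional $\lambda\in\mbGL_q(N,\C)$ such that $\pi*\lambda$ has a subrepresentation with characteristic polynomial $Q$.
\end{Cor}
\begin{proof}
Take $\lambda=\theta*\cdots*\theta*c^{-1/2}$, with one factor $\theta$ for each move in Lemma \ref{LemConnect}.
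\end{proof}

\section{The quantized law of inertia}\label{SecInertia}

\subsection{Invariance of the extended signature}

By a \emph{commuting pair} $(Z,X)$ on a Hilbert space $\Ksp$ we mean $(\Ksp,Z)\in\mbH_q(N)$ and $(\Ksp,X)\in\mbGL_q(N,\C)$ such that the entries of $Z$ commute with those of $X$, and hence with their adjoints. To such a pair we attach
\[
W=X^*ZX,\qquad B=X^*X.
\]
By \eqref{EqGL}, the operator $W_2RW_2=(X_1X_2)^*Z_2RZ_2(X_1X_2)$ commutes with $R$. So $W$ solves \eqref{EqRE}, and so does $B$, which is the case $Z=1$. We also get from \eqref{EqGL} that
\begin{equation}\label{EqBX}
B_1X_2R=X_1^*RX_1X_2=X_2RB_2.
\end{equation}

\begin{Lem}\label{LemCentral}
The operators $\sigma_k(B)$ commute with the entries of $Z$, $X$ and $X^*$.
\end{Lem}
\begin{proof}
For $Z$ this is clear. By \eqref{EqBX} we have $B_1^jX_2=X_2RB_2^jR^{-1}$. Applying $\tr$ and using \eqref{EqTr}, we see that the self-adjoint operators $\tr(B^j)$ commute with the entries of $X$. The $\sigma_k(B)$ are polynomials in these operators.
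\end{proof}

\begin{Prop}\label{PropInv}
Let $(Z,X)$ be a commuting pair on $\Ksp$ such that $Z$ and $B$ have characteristic polynomials $P$ and $Q$. If $\Ksp_W^S\neq0$ for a polynomial $S$, then $\sext(S)=\sext(P)$.
\end{Prop}
\begin{proof}
The polynomials $P,Q,S$ are admissible by Proposition \ref{PropAdm}. As $B$ is positive and invertible, all roots of $Q$ are positive. Indeed, the most negative root would be a pole of $G_Q$, hence an eigenvalue of $B$. Moreover, \eqref{EqPartial} gives $G_Q(0)=1-\nu\tr(1)=q^{2N}$, which by \eqref{EqGP} excludes the root $0$. By Lemma \ref{LemConnect}, some number $n$ of moves takes $Q$ to a polynomial with roots $c,q^2c,\ldots,q^{2N-2}c$, where $c>0$. We use induction on $n$.

If $n=0$, the only pole of $G_Q$ is $c$, so that $B=c$. Then $c^{-1/2}X$ is unitary, and $\sigma_k(W)=c^k\sigma_k(Z)$ by coinvariance of the $\sigma_k$. Hence the roots of $S$ are $c$ times those of $P$.

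Let $n>0$, and let the first move be at $\mu$. Then $\mu$ is an eigenvalue of $B$; let $E$ be its spectral projection. Consider on $V\otimes\Ksp$ the commuting pair
\[
\widetilde{Z}=Z_1,\qquad \widetilde{X}=\Sigma_{12}X_2R,
\]
where $\widetilde{Z}$ is an amplification of $Z$ and $\widetilde{X}$ is as in \eqref{EqTheta}. The solutions attached to it are
\[
\widetilde{W}=RW_2R,\qquad\widetilde{B}=RB_2R.
\]
The operator $B_2$ commutes with $\widetilde{Z}$, and by \eqref{EqBX} also with $\widetilde{X}$. So our pair restricts to a commuting pair on the range of $E$. There $\widetilde{Z}$ has characteristic polynomial $P$, while $\widetilde{B}$ has characteristic polynomial $Q^\mu$ by Proposition \ref{PropBranch}.

Take a non-zero $\xi\in\Ksp_W^S$. Since $\tr(E)$ is a strictly positive scalar,
\[
\sum_id_i\|E(e_i\otimes\xi)\|^2=\langle\xi,\tr(E)\xi\rangle>0,
\]
so $E$ does not vanish on $V\otimes\Ksp_W^S$. By Proposition \ref{PropBranch}, now applied to the restriction of $W$ to $\Ksp_W^S$, this space is a finite sum of subrepresentations of $\widetilde{W}$. Their characteristic polynomials are equal to $S$ or one move away from it. Choose one on which $E$ does not vanish, say with polynomial $S'$. As $E$ commutes with the entries of $\widetilde{W}$, its range contains a non-zero vector of $(V\otimes\Ksp)_{\widetilde{W}}^{S'}$. The induction hypothesis for the restricted pair gives $\sext(P)=\sext(S')=\sext(S)$.
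\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{TheoB}]
Necessity is Proposition \ref{PropAdm}. Conversely, let $P$ be admissible. Applying Corollary \ref{CorReach} to a character from Lemma \ref{LemChar}, we obtain a finite-dimensional representation with characteristic polynomial $P$. Take an irreducible summand.
\end{proof}

\begin{Theorem}\label{TheoMain}
Let $\pi'$ be a factor representation of $\mcO_q(H(N))$.
\begin{enumerate}
\item Suppose that $\pi'\preccurlyeq\pi*\lambda$, with $\pi\in\mbH_q(N)$ and $\lambda\in\mbGL_q(N,\C)$ arbitrary. Then $\sext(\pi')=\sext(\rho)$ for some irreducible $\rho\preccurlyeq\pi$. If $\pi$ is a factor representation, then $\sext(\pi')=\sext(\pi)$.
\item If $\pi$ is a factor representation with $\sext(\pi)=\sext(\pi')$, then $\pi'\preccurlyeq\pi*\lambda*\lambda_0$ for some finite-dimensional $\lambda\in\mbGL_q(N,\C)$.
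\end{enumerate}
\end{Theorem}
\begin{proof}
(1) The matrices of $\pi$ and $\lambda$ give a commuting pair $(Z,X)$ on the tensor product of their Hilbert spaces, and $W$ is the matrix of $\pi*\lambda$. Let $\mathcal{A}$ be the unital C$^*$-algebra generated by the entries of $Z$ and $X$. By weak containment, $\sigma_k(W)\mapsto\pi'(\sigma_k)$ defines a character of the commutative unital C$^*$-subalgebra generated by the $\sigma_k(W)$. Extend it to a pure state of $\mathcal{A}$, and pass to the irreducible GNS-representation, on a Hilbert space $\Ksp$.

There $(Z,X)$ is still a commuting pair, and the cyclic vector lies in $\Ksp_W^S$ for $S=P_{\pi'}$. The $\sigma_k(Z)$ are central in $\mathcal{A}$, and so are the $\sigma_k(B)$ by Lemma \ref{LemCentral}. Hence $Z$ and $B$ have characteristic polynomials $P$ and $Q$ on $\Ksp$, and Proposition \ref{PropInv} gives $\sext(\pi')=\sext(P)$. Let $\rho$ be any irreducible representation weakly contained in $(\Ksp,Z)$. Then $\rho\preccurlyeq\pi$ and $P_\rho=P$. If $\pi$ is a factor representation, then $P=P_\pi$.

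(2) By Corollary \ref{CorReach}, there are a finite-dimensional $\lambda$ and a subrepresentation $\rho\subseteq\pi*\lambda$ with characteristic polynomial $P_{\pi'}$. By Proposition \ref{PropSpectral}, we have $\pi'\preccurlyeq\rho*\lambda_0\subseteq\pi*\lambda*\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoC}]
The map is well-defined by Theorem \ref{TheoMain}(1). It is injective by Theorem \ref{TheoMain}(2), applied in both directions, and surjective by Lemma \ref{LemChar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoA}]
Let $\rho$ be irreducible. By Lemma \ref{LemChar} and Theorem \ref{TheoMain}(2), we have $\rho\preccurlyeq\chi*\lambda*\lambda_0$ for a character $\chi$ and some $\lambda$ of finite dimension $d$. So $C^*(\rho)$ is a quotient of a C$^*$-subalgebra of $M_d(\C)\otimes C_q(U(N))$. By Theorem \ref{TheoUN}(2) it is of type $I$, and thus contains the compact operators. For an arbitrary representation $\pi$, it follows that the image of every irreducible representation of $C^*(\pi)$ contains the compact operators. Hence $C^*(\pi)$ is of type $I$, and so is its bicommutant.
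\end{proof}

\begin{thebibliography}{DCM25}

\bibitem[Ban99]{Ban99} T. Banica, \emph{Representations of compact quantum groups and subfactors}, J. Reine Angew. Math. \textbf{509} (1999), 167--198.

\bibitem[BSW20]{BSW20} J. Brundan, A. Savage and B. Webster, \emph{On the definition of quantum Heisenberg category}, Algebra Number Theory \textbf{14} (2020), 275--321.

\bibitem[DCF19]{DCF19} K. De Commer and M. Flor\'e, \emph{The field of quantum $GL(N,\C)$ in the C$^*$-algebraic setting}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem[DCM24]{DCM24} K. De Commer and S. T. Moore, \emph{Representation theory of the reflection equation algebra I: A quantization of Sylvester's law of inertia}, arXiv:2404.03640.

\bibitem[DCM25]{DCM25} K. De Commer and S. T. Moore, \emph{Representation theory of the reflection equation algebra II: Theory of shapes}, J. Algebra \textbf{664} (2025), 261--288.

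\bibitem[DM02]{DM02} J. Donin and A. Mudrov, \emph{Explicit equivariant quantization on coadjoint orbits of $GL(n,\C)$}, Lett. Math. Phys. \textbf{62} (2002), 17--32.

\bibitem[GPS97]{GPS97} D. I. Gurevich, P. N. Pyatov and P. A. Saponov, \emph{Hecke symmetries and characteristic relations on reflection equation algebras}, Lett. Math. Phys. \textbf{41} (1997), 255--264.

\bibitem[IO09]{IO09} A. P. Isaev and O. Ogievetsky, \emph{Representations of A-type Hecke algebras}, arXiv:0912.3701.

\bibitem[Jon83]{Jon83} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[JW20]{JW20} D. Jordan and N. White, \emph{The center of the reflection equation algebra via quantum minors}, J. Algebra \textbf{542} (2020), 308--342.

\bibitem[Ker93]{Ker93} S. V. Kerov, \emph{Transition probabilities for continual Young diagrams and the Markov moment problem}, Funct. Anal. Appl. \textbf{27} (1993), 104--117.

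\bibitem[Koe91]{Koe91} H. T. Koelink, \emph{On $*$-representations of the Hopf $*$-algebra associated with the quantum group $U_q(n)$}, Compositio Math. \textbf{77} (1991), 199--231.

\bibitem[KM05]{KM05} P. P. Kulish and A. I. Mudrov, \emph{Baxterization of solutions to reflection equation with Hecke R-matrix}, arXiv:math/0508289.

\bibitem[Moo25]{Moo25} S. T. Moore, \emph{Representation theory of the reflection equation algebra III: Classification of irreducible representations}, arXiv:2506.16866.

\bibitem[Mud02]{Mud02} A. Mudrov, \emph{Characters of $U_q(gl(n))$-reflection equation algebra}, Lett. Math. Phys. \textbf{60} (2002), 283--291.

\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem[OV96]{OV96} A. Okounkov and A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

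\bibitem[PS95]{PS95} P. Pyatov and P. Saponov, \emph{Characteristic relations for quantum matrices}, J. Phys. A \textbf{28} (1995), 4415--4421.

\bibitem[Wen88]{Wen88} H. Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. \textbf{92} (1988), 349--383.

\end{thebibliography}

\end{document}
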